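\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.35in]{geometry}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\h}{\mathbf h}
\newcommand{\hh}{\underline{\mathbf h}}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\,\mathrm d}
\DeclareMathOperator{\meas}{meas}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[An elementary improvement of Birch's theorem]{An elementary improvement of Birch's theorem for forms in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

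\begin{document}

\begin{abstract}
We give a short elementary proof of the smooth Hasse principle for forms of degree \(d\geq3\) whose singular locus has codimension greater than \((d+1)2^{d-1}\).
\end{abstract}

\maketitle
\thispagestyle{empty}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a form \(F\) of degree \(d\geq3\) with integer coefficients in the variables \(\x=(x_1,\ldots,x_n)\).
By Euler's identity, the singular locus of \(F=0\) is the affine variety \(\nabla F=\mathbf 0\), and we call its dimension \(\sigma\).
The \emph{smooth Hasse principle} for \(F\) is the assertion that \(F\) has a nonsingular rational zero as soon as it has a nonsingular zero over each completion of \(\QQ\).
The classical sufficient condition, due to Birch \cite{birch}, is
\[
 n-\sigma>(d-1)2^d.
\]

The first improvements concerned small degrees.
Nonsingular cubic forms were treated by Heath-Brown \cite{hb10} for \(n\geq10\) and by Hooley \cite{hooley} for \(n\geq9\).
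For quartic forms, Browning and Heath-Brown \cite{bhb} reached \(n-\sigma\geq41\), and Marmon and Vishe \cite{mv} reached \(n-\sigma\geq30\).

In general degree, Browning and Prendiville \cite{bp} showed that \(n-\sigma\geq(d-\frac12\sqrt d)2^d\) is enough.
Diao and Wurzinger \cite{dw1} improved on their work for each \(d\geq5\), with a threshold of size \((d-\sqrt d+O(1))2^d\).
In a second paper \cite{dw2} they introduced dilated van der Corput differencing, and obtained the much weaker condition \(n-\sigma\geq2^{d+1}-3\) by a simpler argument.
Over function fields of large characteristic, Hase-Liu \cite{hl} needs only quadratically many variables for smooth hypersurfaces.

The proofs in \cite{bp,dw1,dw2} all depend on Deligne's bound \cite{deligne} for exponential sums over finite fields, which enters through Poisson summation and a choice of nonsingular linear sections.
They also track the singular locus modulo primes through every differencing step, and they use Birch's form of Weyl's inequality, which rests on the geometry of numbers.
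Our aim is to prove the main theorem of \cite{dw1} with none of these tools.
We do so in the following stronger form.

\begin{theorem}\label{thm:main}
A form \(F\in\ZZ[x_1,\ldots,x_n]\) of degree \(d\geq3\) satisfies the smooth Hasse principle if
\[
 n-\sigma>(d+1)2^{d-1}.
\]
\end{theorem}

This range contains that of \cite{dw1}, but it is smaller than that of \cite{dw2}, so it is the proof that is new.
The smallest admissible values of \(n-\sigma\) in low degrees are as follows.
\begin{center}
\begin{tabular}{@{}c|rrrrrr@{}}
\(d\)&5&6&7&8&9&10\\ \hline
\cite{dw1}&101&255&621&1468&3388&7675\\
Theorem~\ref{thm:main}&97&225&513&1153&2561&5633\\
\cite{dw2}&61&125&253&509&1021&2045
\end{tabular}
\end{center}

\medskip

To state the theorem of \cite{dw1}, let \(C_d\) be the largest of the numbers
\[
 C_{d,k}
 =2^d\left\{
 d+\frac38-\frac12\left(k+\frac dk\right)
 +\left(\frac dk-1\right)(2^{-k}-2^{1-d})
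 \right\}-1,
 \qquad 3\leq k<d.
\]

\begin{corollary}[{\cite[Theorem~1.1]{dw1}}]\label{cor:dw}
A form \(F\in\ZZ[x_1,\ldots,x_n]\) of degree \(d\) satisfies the smooth Hasse principle if \(d\in\{5,6\}\) and
\[
 n-\sigma\geq\frac34d2^d-2d-\left(3\cdot2^{d-3}-3\right),
\]
or if \(d\geq7\) and \(n-\sigma>C_d\).
\end{corollary}

The closest earlier work is \cite{dw2}, and we take our overall plan from it.
One differences along dilated shifts, and shows by a second moment estimate that suitable dilations exist for all frequencies outside a small set.
One then integrates over the level sets of the exponential sum.
The idea of deducing the convergence of the singular series from the minor arc bound also comes from \cite{dw2}.

Three changes make the argument elementary.
The main one is to dilate the frequency towards a fraction with denominator \(p^2\), where the prime \(p\) is also the length of the shifts, and to difference until the phase is quadratic (Proposition~\ref{prop:pointwise}).
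A normalized quadratic Gauss sum modulo \(p^2\) is bounded by the density of the kernel of its matrix modulo \(p\), with no square root.
Since the shifts run over complete residue systems modulo \(p\), the average of this density simply counts the \(\mathbb F_p\)-points of one fixed variety.
This replaces both Deligne's theorem and the analysis of the intermediate singular loci.
Secondly, a single prime serves for each level set, so the second moment estimate becomes a general statement about the dilates of one set (Lemma~\ref{lem:dilates}).
Thirdly, we use sums over boxes in place of smooth weights, and the only exponential sum estimate that we quote is Weyl's inequality in one variable.

\subsection*{Notation}
Let \(\TT=\RR/\ZZ\) and \(\e(z)=\exp(2\pi iz)\).
The distance from \(z\) to the nearest integer is \(\|z\|\), and \(|\cdot|\) is the maximum norm on vectors.
Sums over vectors run over integer points, and a box is a product of intervals.
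The difference operator is \(\Delta_\h f(\x)=f(\x+\h)-f(\x)\).
Statements involving \(\eps\) hold for every \(\eps>0\).
Implied constants may depend on \(F\) and \(\eps\), and on the box \(\mathcal B\) and the exponent \(\kappa\) fixed in Section~\ref{sec:proof}, but on nothing else.

\section{Auxiliary results}\label{sec:inputs}

We need a point count, a bound for exponential sums at special frequencies, and a way of reaching those frequencies.
No lower bound on \(n-\sigma\) is assumed in this section.

\subsection{Counting points modulo a prime}

The polynomial \((\h_1\cdot\nabla)\cdots(\h_{d-1}\cdot\nabla)F\) is a linear form in \(\x\).
Let \(\Phi(\h_1,\ldots,\h_{d-1})\) be its vector of coefficients.
The \(n\) entries of \(\Phi\) are multilinear forms with integer coefficients.
By Taylor's formula, \(\Phi(\h,\ldots,\h)=(d-1)!\,\nabla F(\h)\) and
\begin{equation}\label{eq:linear}
 \Delta_{\h_1}\cdots\Delta_{\h_{d-1}}F(\x)
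 =\Phi(\h_1,\ldots,\h_{d-1})\cdot\x
 +\text{terms independent of }\x.
\end{equation}
The dimension argument in the next lemma is that of Birch \cite[Section~3]{birch}.

\begin{lemma}\label{lem:points}
For every prime \(p\), the system \(\Phi=\mathbf 0\) has \(O(p^{(d-2)n+\sigma})\) solutions in \(\mathbb F_p^{(d-1)n}\).
\end{lemma}

\begin{proof}
Let \(V\) be the affine variety \(\Phi=\mathbf 0\) over \(\overline\QQ\), and let \(s=\dim V\).
The diagonal \(\h_1=\cdots=\h_{d-1}\) is a linear space of codimension \((d-2)n\), and its intersection with \(V\) has dimension \(\sigma\).
As \(V\) is a cone, each of its components meets the diagonal at the origin.
The affine dimension theorem therefore gives \(s\leq(d-2)n+\sigma\).

By Noether normalization, there are polynomials \(t_1,\ldots,t_s\) over \(\QQ\) such that, modulo the ideal generated by the entries of \(\Phi\), each coordinate satisfies a monic equation with coefficients in \(\QQ[t_1,\ldots,t_s]\).
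These finitely many polynomial identities can be reduced modulo any sufficiently large \(p\).
Then each value of \((t_1,\ldots,t_s)\) in \(\mathbb F_p^s\) is taken at \(O(1)\) solutions.
The finitely many other primes only affect the implied constant.
\end{proof}

\subsection{Differencing modulo the square of a prime}

Let \(B\geq1\).
For a real polynomial \(f\) in \(\x\), put
\[
 M(f)=\max_{\mathcal C}\,B^{-n}\Bigl|\sum_{\x\in\mathcal C}\e(f(\x))\Bigr|,
\]
where \(\mathcal C\) runs over the boxes contained in \([-B,B]^n\).
The following inequality is the version for boxes of \cite[Lemma~2.2]{dw2}.
Shifts of this shape go back to the \(q\)-analogue of van der Corput's method; see for example \cite{hb94}.

\begin{lemma}\label{lem:vdc}
If \(u\) and \(H\) are positive integers with \(uH\leq B\), then
\[
 M(f)^2\ll H^{-n}\sum_{|\h|<H}M(\Delta_{u\h}f).
\]
\end{lemma}

\begin{proof}
Fix a box \(\mathcal C\subset[-B,B]^n\), and let \(\phi\) equal \(\e(f)\) on \(\mathcal C\) and zero elsewhere.
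Then
\[
 H^n\sum_{\x}\phi(\x)
 =\sum_{|\x|\leq2B}\ \sum_{\mathbf v\in[1,H]^n}\phi(\x+u\mathbf v).
\]
We apply Cauchy--Schwarz to the sum over \(\x\) and expand the square, which gives
\[
 H^{2n}\Bigl|\sum_{\x}\phi(\x)\Bigr|^2
 \ll B^n\sum_{\mathbf v,\mathbf v'\in[1,H]^n}\ \sum_{\x}
 \phi\bigl(\x+u(\mathbf v-\mathbf v')\bigr)\overline{\phi(\x)}.
\]
Each difference \(\h=\mathbf v-\mathbf v'\) has \(|\h|<H\) and occurs at most \(H^n\) times.
The inner sum is the sum of \(\e(\Delta_{u\h}f)\) over the box \(\mathcal C\cap(\mathcal C-u\h)\), so its modulus is at most \(B^nM(\Delta_{u\h}f)\).
\end{proof}

For a prime \(p\leq B^{1/2}\), let \(\mathcal U_p\) be the set of products \(u_1\cdots u_d\) of positive integers satisfying
\begin{equation}\label{eq:dilations}
 u_1,\ldots,u_{d-2}\leq B/p,
 \qquad
 u_{d-1},u_d\leq B/p^2,
\end{equation}
and let
\[
 \Omega_p=\bigl\{\beta\in\TT:
 \|\beta-a/p^2\|\leq p^{-d-2}
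 \text{ for some integer }a\text{ with }p\nmid a\bigr\}.
\]

\begin{proposition}\label{prop:pointwise}
Let \(p\leq B^{1/2}\) be a prime.
If \(u\alpha\in\Omega_p\) for some \(u\in\mathcal U_p\), then
\[
 M(\alpha F)^{2^{d-2}}\ll(\log p)^{n/2}p^{-(n-\sigma)}.
\]
\end{proposition}

\begin{proof}
Write \(u=u_1\cdots u_d\) as in \eqref{eq:dilations}, and choose \(a\) coprime to \(p\) with \(\|u\alpha-a/p^2\|\leq p^{-d-2}\).
For \(\hh=(\h_1,\ldots,\h_{d-2})\), put
\[
 f_{\hh}=\alpha\Delta_{u_1\h_1}\cdots\Delta_{u_{d-2}\h_{d-2}}F,
 \qquad
 \nu(\hh)=\#\{\y\in\mathbb F_p^n:\Phi(\hh,\y)=\mathbf 0\}.
\]
We use Lemma~\ref{lem:vdc} with \(H=p\) for each of \(u_1,\ldots,u_{d-2}\) in turn, applying Cauchy--Schwarz between the steps.
This gives
\begin{equation}\label{eq:outer}
 M(\alpha F)^{2^{d-2}}\ll p^{-(d-2)n}\sum_{|\hh|<p}M(f_{\hh}).
\end{equation}
Fix \(\hh\) with \(|\hh|<p\).
One more application, now with \(H=p^2\), gives
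\begin{equation}\label{eq:inner}
 M(f_{\hh})^2\ll p^{-2n}\sum_{|\y|<p^2}M(\Delta_{u_{d-1}\y}f_{\hh}).
\end{equation}

Let \(|\y|<p^2\) and \((m_1,\ldots,m_n)=\Phi(\hh,\y)\), so that \(m_j\ll p^d\).
By \eqref{eq:linear}, the polynomial \(\Delta_{u_{d-1}\y}f_{\hh}\) has degree at most one, and its coefficient of \(x_j\) is \(\lambda_j=u_1\cdots u_{d-1}\alpha m_j\).
Since \(u_d\lambda_j=u\alpha m_j\) and \(p^2u_d\leq B\), we have
\[
 p^2\|am_j/p^2\|
 \leq p^2\|u_d\lambda_j\|+|m_j|p^{-d}
 \leq B\|\lambda_j\|+O(1).
\]
Summing a geometric series in each variable, we find that
\begin{equation}\label{eq:geometric}
 M(\Delta_{u_{d-1}\y}f_{\hh})
 \ll\prod_{j=1}^n\frac1{1+B\|\lambda_j\|}
 \ll\prod_{j=1}^n\frac1{1+p^2\|am_j/p^2\|}.
\end{equation}

The map \(\y\mapsto a\Phi(\hh,\y)\) is an endomorphism of \((\ZZ/p^2\ZZ)^n\), and its kernel has at most \(\nu(\hh)^2\) elements.
Indeed, reduction modulo \(p\) maps this kernel into the group counted by \(\nu(\hh)\), and the elements that reduce to zero are the vectors \(p\mathbf z\) with \(\mathbf z\) in that same group.
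Hence, as \(\y\) runs over \(|\y|<p^2\), the vector \((am_1,\ldots,am_n)\) lies in any given class modulo \(p^2\) at most \(2^n\nu(\hh)^2\) times.
Now \eqref{eq:inner} and \eqref{eq:geometric} yield
\[
 M(f_{\hh})^2
 \ll\frac{\nu(\hh)^2}{p^{2n}}
 \Biggl(\sum_{b\bmod p^2}\frac1{1+p^2\|b/p^2\|}\Biggr)^n
 \ll\frac{\nu(\hh)^2}{p^{2n}}(\log p)^n.
\]
We take square roots and substitute into \eqref{eq:outer}, obtaining
\[
 M(\alpha F)^{2^{d-2}}
 \ll(\log p)^{n/2}p^{-(d-1)n}\sum_{|\hh|<p}\nu(\hh).
\]
The range \(|\hh|<p\) meets each class modulo \(p\) in \(O(1)\) points, so the last sum is \(O(p^{(d-2)n+\sigma})\) by Lemma~\ref{lem:points}.
\end{proof}

\subsection{Finding a dilation}

The next lemma will show that few frequencies escape Proposition~\ref{prop:pointwise}.
It takes the place of the covering estimate in \cite[Section~3]{dw2}.
Its proof is a variance computation of a kind familiar from metric Diophantine approximation; see for example \cite{harman}.

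\begin{lemma}\label{lem:dilates}
Let \(\mathcal U\) be a nonempty set of integers in \([1,X]\).
Let \(\Omega\subset\TT\) be a union of at most \(X\) disjoint intervals, with total measure \(\mu>0\).
Then
\[
 \meas\{\alpha\in\TT:u\alpha\notin\Omega\text{ for all }u\in\mathcal U\}
 \ll\frac{X^\eps}{\mu\,\#\mathcal U}.
\]
\end{lemma}

\begin{proof}
We may suppose that \(\eps\leq1/2\), and also that \(\mu\geq1/X\), the bound being trivial otherwise.
The Fourier coefficients \(c_\ell\) of \(\psi=\mathbf 1_\Omega-\mu\) satisfy \(c_0=0\) and \(\sum_\ell|c_\ell|^2\leq\mu\), and \(|c_\ell|\leq X/|\ell|\) for \(\ell\neq0\).
Splitting the sum at \(|\ell|=X^3\), we see that
\[
 \sum_{\ell\neq0}|\ell|^\eps|c_\ell|^2
 \ll X^{3\eps}\mu+X^{3\eps-1}
 \ll X^{3\eps}\mu.
\]
Put \(\Psi(\alpha)=\sum_{u\in\mathcal U}\psi(u\alpha)\).
An integer \(m\neq0\) has \(O(|m|^\eps)\) divisors, so Parseval's identity and Cauchy--Schwarz give
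\[
 \int_\TT|\Psi(\alpha)|^2\dint\alpha
 =\sum_{m\neq0}\Bigl|\sum_{u\in\mathcal U,\ u\mid m}c_{m/u}\Bigr|^2
 \ll\sum_{u\in\mathcal U}\sum_{\ell\neq0}|u\ell|^\eps|c_\ell|^2
 \ll X^{4\eps}\mu\,\#\mathcal U.
\]
On the set in question, \(|\Psi|^2\) equals \((\mu\,\#\mathcal U)^2\).
The lemma follows on replacing \(\eps\) by \(\eps/4\).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that \(F\) has a nonsingular zero over each completion of \(\QQ\).
The hypothesis \(n-\sigma>(d+1)2^{d-1}\) allows us to fix \(\kappa\) with
\begin{equation}\label{eq:kappa}
 2d+2<\kappa<\frac{n-\sigma}{2^{d-2}},
\end{equation}
and we put \(\theta=(2d+2)/\kappa<1\).

A linear substitution with integer coefficients and nonzero determinant changes neither \(\sigma\) nor the existence of nonsingular zeros over \(\QQ\) and its completions.
We may therefore assume that the coefficient \(c\) of \(x_1^d\) in \(F\) is nonzero.
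Choose a nonsingular real zero \(\x_0\) with \(|\x_0|<1\), and a closed cube \(\mathcal B\subset[-1,1]^n\) of positive volume, centered at \(\x_0\), on which \(\nabla F\) does not vanish.
For large real \(B\), let
\[
 S(\alpha)=\sum_{\x\in B\mathcal B}\e(\alpha F(\x)),
 \qquad
 N(B)=\int_\TT S(\alpha)\dint\alpha.
\]
Then \(N(B)\) counts the integral zeros of \(F\) in \(B\mathcal B\).
All of these are nonsingular, so it is enough to show that \(N(B)>0\) for some \(B\).

The results of Section~\ref{sec:inputs} control how often \(S\) is large.

\begin{lemma}\label{lem:large-values}
For \(0<t\leq1\), we have
\[
 \meas\{\alpha\in\TT:|S(\alpha)|>tB^n\}\ll B^{-d+\eps}t^{-\theta}.
\]
\end{lemma}

\begin{proof}
We have \(|S(\alpha)|\leq B^nM(\alpha F)\).
By \eqref{eq:kappa}, there is thus a constant \(C\geq1\) such that \(|S(\alpha)|\leq Cp^{-\kappa}B^n\) whenever Proposition~\ref{prop:pointwise} applies.
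Bertrand's postulate provides a prime \(p\) with
\[
 (C/t)^{1/\kappa}\leq p\leq2(C/t)^{1/\kappa}.
\]
Since \(p^{2d+2}\ll t^{-\theta}\), it suffices to show that the measure is \(O(B^{-d+\eps}p^{2d+2})\).
This is trivial if \(p>B^{1/2}\).

Suppose that \(p\leq B^{1/2}\).
As \(Cp^{-\kappa}\leq t\), any \(\alpha\) with \(|S(\alpha)|>tB^n\) has \(u\alpha\notin\Omega_p\) for all \(u\in\mathcal U_p\).
The set \(\Omega_p\) consists of \(p^2-p\) disjoint intervals of length \(2p^{-d-2}\), so its measure is at least \(p^{-d}\).
There are \(\gg B^dp^{-d-2}\) tuples satisfying \eqref{eq:dilations}, and by the divisor bound \(O(B^\eps)\) of them have any given product.
Hence \(\#\mathcal U_p\gg B^{d-\eps}p^{-d-2}\).
Lemma~\ref{lem:dilates} with \(X=B^d\) now gives the required estimate.
\end{proof}

For \(1\leq R\leq2B^{1/6}\), let \(\mathfrak M(R)\) be the union of the arcs
\[
 \{\alpha\in\TT:\|\alpha-a/q\|\leq RB^{-d}\},
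 \qquad 1\leq a\leq q\leq R,\quad (a,q)=1.
\]
These arcs are disjoint for large \(B\), and their total measure is \(O(R^3B^{-d})\).
The minor arcs are \(\mathfrak m=\TT\setminus\mathfrak M(B^{1/6})\).

In view of Lemma~\ref{lem:large-values}, any pointwise power saving on \(\mathfrak m\) will do, and we obtain one from Weyl's inequality \cite[Lemma~2.4]{vaughan}.
This states that if \(g\in\RR[x]\) has degree \(d\) and leading coefficient \(\beta\), and if \(|\beta-a/q|\leq q^{-2}\) with \((a,q)=1\), then
\begin{equation}\label{eq:weyl}
 \sum_{1\leq x\leq X}\e(g(x))
 \ll X^{1+\eps}\bigl(q^{-1}+X^{-1}+qX^{-d}\bigr)^{2^{1-d}}.
\end{equation}

\begin{lemma}\label{lem:minor}
There is \(\delta>0\) such that \(\int_{\mathfrak m}|S(\alpha)|\dint\alpha\ll B^{n-d-\delta}\).
\end{lemma}

\begin{proof}
Let \(\alpha\in\mathfrak m\).
By Dirichlet's theorem, there are coprime integers \(a,q\) with \(1\leq q\leq B^{d-1/6}\) and \(|c\alpha-a/q|\leq q^{-1}B^{1/6-d}\).
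Then \(\alpha\) lies within \(B^{1/6-d}\) of \(a/(cq)\), so the definition of \(\mathfrak m\) forces \(|c|q>B^{1/6}\).
For fixed \(x_2,\ldots,x_n\), the variable \(x_1\) in \(S(\alpha)\) runs over \(\asymp B\) consecutive integers, and the phase has leading coefficient \(c\alpha\).
Thus \eqref{eq:weyl} gives \(S(\alpha)\ll B^{n+\eps-2^{1-d}/6}\).
With \(\eta=2^{-d-2}\), it follows that \(|S(\alpha)|\leq B^{n-\eta}\) on \(\mathfrak m\) for large \(B\).
By Lemma~\ref{lem:large-values},
\[
 \int_{\mathfrak m}|S(\alpha)|\dint\alpha
 =B^n\int_0^{B^{-\eta}}\meas\{\alpha\in\mathfrak m:|S(\alpha)|>tB^n\}\dint t
 \ll B^{n-d+\eps-\eta(1-\theta)}.
\]
We may therefore take \(\delta=\eta(1-\theta)/2\).
\end{proof}

Only the major arcs remain.
Their treatment is classical, except for the proof of convergence, which adapts \cite[Lemma~4.2]{dw2} so as to cover the singular integral as well.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
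Put
\[
 G(a,q)=q^{-n}\sum_{\x\bmod q}\e(aF(\x)/q),
 \qquad
 I(\gamma)=\int_{\mathcal B}\e(\gamma F(\x))\dint\x,
\]
and
\[
 \mathfrak S(R)=\sum_{q\leq R}\ \sum_{\substack{a\bmod q\\(a,q)=1}}G(a,q),
 \qquad
 \mathfrak I(R)=\int_{-R}^RI(\gamma)\dint\gamma.
\]
Define \(\mathfrak S^*(R)\) and \(\mathfrak I^*(R)\) in the same way, with \(|G|\) and \(|I|\) in place of \(G\) and \(I\).

Let \(q\leq B\), and split \(S(a/q+\gamma B^{-d})\) into residue classes modulo \(q\).
Each class contributes a multiple of a Riemann sum of mesh \(q/B\) for \(I(\gamma)\), whose integrand has gradient \(O(|\gamma|)\).
Hence
\[
 B^{-n}S(a/q+\gamma B^{-d})=G(a,q)I(\gamma)+O\bigl(q(1+|\gamma|)/B\bigr).
\]
The error is \(O(R^2/B)\) on \(\mathfrak M(R)\), and integration gives
\begin{align}
 B^{d-n}\int_{\mathfrak M(R)}S(\alpha)\dint\alpha
 &=\mathfrak S(R)\mathfrak I(R)+O(R^5/B),
 \label{eq:major}\\
 B^{d-n}\int_{\mathfrak M(R)}|S(\alpha)|\dint\alpha
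 &=\mathfrak S^*(R)\mathfrak I^*(R)+O(R^5/B).
 \label{eq:major-absolute}
\end{align}

Given a large \(R\), take \(B=R^6\), so that \(\mathfrak M(2R)\setminus\mathfrak M(R)\subset\mathfrak m\).
From \eqref{eq:major-absolute} and Lemma~\ref{lem:minor} we obtain
\[
 \mathfrak S^*(2R)\mathfrak I^*(2R)-\mathfrak S^*(R)\mathfrak I^*(R)
 \ll R^{-6\delta}+R^{-1}.
\]
Summing over powers of two shows that \(\mathfrak S^*(R)\mathfrak I^*(R)\) is bounded.
Both factors are nondecreasing, and they are positive because \(G(1,1)=1\) and \(I(0)>0\).
Each factor is therefore bounded.
In other words, the singular series \(\mathfrak S=\lim\mathfrak S(R)\) and the singular integral \(\mathfrak I=\lim\mathfrak I(R)\) converge absolutely.
Now Lemma~\ref{lem:minor} and \eqref{eq:major} with \(R=B^{1/6}\) give
\[
 N(B)=(\mathfrak S\mathfrak I+o(1))B^{n-d}
 \qquad\text{as }B\to\infty.
\]

It remains to check that \(\mathfrak S\) and \(\mathfrak I\) are positive.
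The inner sum in \(\mathfrak S(R)\) is multiplicative in \(q\), by the Chinese remainder theorem.
So \(\mathfrak S\) is an absolutely convergent Euler product, and by orthogonality its factor at \(p\) is
\[
 \chi_p=\lim_{k\to\infty}p^{-k(n-1)}\#\{\x\bmod p^k:F(\x)\equiv0\bmod p^k\}.
\]
Take a nonsingular zero \(\mathbf z\in\ZZ_p^n\), and an index \(i\) for which \(\partial_iF(\mathbf z)\) has finite valuation \(v\).
By Hensel's lemma, every choice of \(x_j\equiv z_j\bmod p^{2v+1}\) for \(j\neq i\) extends to a zero of \(F\) in \(\ZZ_p^n\).
Hence \(\chi_p\geq p^{-(2v+1)(n-1)}>0\) for each \(p\), and so \(\mathfrak S>0\).

By dominated convergence and Fubini's theorem,
\[
 \mathfrak I
 =\lim_{R\to\infty}\int_{-R}^R\Bigl(1-\frac{|\gamma|}R\Bigr)I(\gamma)\dint\gamma
 =\lim_{R\to\infty}\int_{\mathcal B}
 R\left(\frac{\sin(\pi RF(\x))}{\pi RF(\x)}\right)^2\dint\x.
\]
The last integrand is nonnegative, and it is \(\gg R\) where \(|F(\x)|\leq1/(2R)\).
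This part of \(\mathcal B\) has volume \(\gg1/R\), because \(F\) can be taken as a local coordinate at the nonsingular zero \(\x_0\).
Thus \(\mathfrak I>0\), and \(N(B)>0\) for all large \(B\).
\end{proof}

Finally, we compare our condition with that of \cite{dw1}.

\begin{proof}[Proof of Corollary~\ref{cor:dw}]
For \(d=5\) and \(d=6\), the hypothesis reads \(n-\sigma\geq101\) and \(n-\sigma\geq255\), while \((d+1)2^{d-1}\) equals \(96\) and \(224\), respectively.
For \(d\geq7\), the term \((d/3-1)(2^{-3}-2^{1-d})\) in \(C_{d,3}\) is positive, so
\[
 C_d\geq C_{d,3}
 >2^d\left(\frac{5d}6-\frac98\right)-1
 =(d+1)2^{d-1}+2^d\left(\frac d3-\frac{13}8\right)-1
 >(d+1)2^{d-1}.
\]
In every case Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
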